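# THE INVARIANT DECOMPOSITIONS OF TWO-BRIDGE LINK COMPLEMENTS AND PUNCTURED TORUS GROUPS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The construction of Epstein and Penner [6] cuts a cusped hyperbolic 3-manifold into convex ideal polyhedra, in a way that respects its isometries. There may be many other decompositions into convex ideal polyhedra, which we call *straight*. The figure-eight knot complement has infinitely many [5]. Lackenby [13] discovered that, for once-punctured torus bundles, one symmetry excludes them all. A straight decomposition that is invariant under the fibre-preserving involution must be the triangulation of Floyd and Hatcher [7], which is therefore canonical.

The canonical decomposition has since been found for two related families. For hyperbolic two-bridge links, it is the triangulation of Sakuma and Weeks [17]. This was shown to be straight by Futer [9, Appendix] and canonical by Guéritaud [10]; see also the work of Akiyoshi, Sakuma, Wada and Yamashita [2]. For convex cores of once-punctured torus groups, it was determined by Akiyoshi [1] and Guéritaud [11].

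These results do not exclude other invariant decompositions. Lackenby suggested that his method should extend to two-bridge links. Guéritaud [11, §1.3] remarked that he knew no invariant decomposition of a convex core apart from his own and its coarsenings. We prove uniqueness for both families. Throughout, $D$ denotes the Klein four-group of rotations of a two-bridge link that preserve each of its two tangles, or the group generated by the elliptic involution of the punctured torus. "Invariant" means invariant under $D$.

**Theorem 1.** *The only invariant straight decomposition of a hyperbolic two-bridge link complement is the Sakuma–Weeks triangulation.*

*Let $V$ be the interior of the convex core of a once-punctured torus group, and suppose that the bending or ending lamination of each end has irrational slope. Then any invariant straight decomposition of $V$ is the layered triangulation of the line in the Farey tree that joins these two slopes.*

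The hyperbolic structure can be replaced by weaker data. By a *decomposition* of a 3-manifold $M$ we mean a locally finite expression of $M$ as a union of truncated finite convex polyhedra, glued along their faces, with the truncation faces making up $\partial M$. A decomposition of $V$ means one of $F\times\mathbb R$, where $F$ is the compact punctured torus and the interior is identified equivariantly with $V$.

Following [13], a decomposition is *angled* if each edge of each polyhedron is given an exterior angle $\theta\in(0,\pi)$ so that:

- the interior angles $\pi-\theta$ about any edge of $M$ add up to $2\pi$;
- every simple cycle in the dual graph of a polyhedron has total exterior angle at least $2\pi$, and equality holds exactly for the cycles that go round one vertex.

Straight decompositions are angled [16]. We work in the PL category, so we may assume that $D$ acts simplicially on a barycentric subdivision. By averaging, we may also assume that it preserves the angles.

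**Theorem 2.** *Any invariant angled decomposition of a hyperbolic two-bridge link exterior is carried to the Sakuma–Weeks triangulation by a homeomorphism that commutes with $D$ and is homotopic to the identity.*

**Theorem 3.** *Let $F$ be a compact once-punctured torus or four-punctured sphere. Any invariant angled decomposition of $F\times\mathbb R$ is the layered triangulation of a line in the Farey tree with irrational ends.*

Every such line does support angles [11, §§3–4], so Theorem 3 is a complete classification. It is Lackenby's theorem with the periodicity removed. If the decomposition is lifted from a bundle, then the monodromy preserves the line, and we recover the Floyd–Hatcher triangulation. A uniqueness theorem for bundles under a different hypothesis, that of being veering, has recently been proved by Schleimer and Segerman [18].

One cannot admit the angles $0$ and $\pi$ in Theorem 3, since one could then layer along a path that backtracks. We do not treat cells with infinitely many faces, or rational bending laminations.

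From [13] we take the idea that the quotient of a fibre has combinatorial area only $\pi$, which is too little for a thick level of a sweep-out. We apply it to homotopies rather than isotopies, regarding a singular surface as a diagram over the 2-complex dual to the decomposition. The surface may then be compressible, and the fixed set of $D$ may run along edges or faces. We show that all peaks can be removed from a homotopy, and we analyse the diagrams that remain by letting the surface group act on a tree. This proves that each layered tetrahedron lies in a single cell, and a degree argument finishes the proof.

The curvature counts are in the style of Gersten's weight test [8]. The use of chains of disjoint arcs in §4 is modelled on Bachman's index theory [3], and Lemma 9 is an analogue for trees of an argument of Bowditch [4].

## 2. The layered triangulations

Let $F$ be a compact once-punctured torus or four-punctured sphere. In the second case, $D$ acts as the Klein four-group that preserves all slopes. In both cases $S=F/D$ is a disc with three cone points of order two. Its fundamental group is
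$$G=\langle A,B,C\mid A^2=B^2=C^2=1\rangle,$$
and $K=ABC$ generates the stabiliser of a boundary line $\partial_0$ of the universal cover $\tilde S$.

Essential arcs in $S$ are classified by their slopes. These are the vertices of the Farey tessellation, whose dual is the *Farey tree*. An arc of slope $s$ cuts off one cone point. So it has a lift joining $\partial_0$ to $A_s\partial_0$, where $A_s$ is an involution, defined up to conjugation by powers of $K$. The element $L_s=A_sK$ represents the simple loop about the other two cone points. We use the following standard facts; see [2, §2.1].

- Those two cone points generate an infinite dihedral group. Its involutions $B_n$, numbered so that $B_nB_{n+1}=L_s$, represent the Farey neighbours of $s$ in their natural order.
- A Farey triangle gives an ideal triangulation of $\tilde S$, and a Farey edge gives a tiling by ideal quadrilaterals. In each case $G$ is transitive on the tiles.
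- Let $\delta$ be a triangle with slopes $a,b,c$. Its side of slope $a$ is reversed by an involution $g_a\in G$, and $\delta\cup g_a\delta$ is a quadrilateral of the Farey edge $\{b,c\}$. The product $g_ag_b$ is conjugate to $L_c^{\pm1}$.

The *layered triangulation* of a path in the Farey tree has, in its universal cover, one tetrahedron for each quadrilateral of each Farey edge that the path crosses.

From now on, $M$ is either $F\times\mathbb R$ or a hyperbolic two-bridge link exterior with bridge sphere $F$. The boundary planes of $\tilde M$ are called *cusps*. Let $\Gamma$ be the group of lifts of $D$ to $\tilde M$. Its finite subgroups inject into $D$, so its non-trivial torsion elements have order two.

The inclusion of $F$ induces $\rho\colon G\to\Gamma$. This kills no involution, and $\rho(K)$ has infinite order. The line $\partial_0$ lies in a cusp $v_0$, and we assign the cusp $\rho(g)v_0$ to $g\partial_0$. Thus a Farey triangle determines *triples* of cusps, and a Farey edge determines *quadruples*.

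A slope $s$ is *degenerate* if $\rho(L_s)$ has finite order. This never happens for $F\times\mathbb R$. When it does happen, $\rho(K)$ is the product of the involutions $\rho(A_s)$ and $\rho(L_s)$. These invert the parabolic $\rho(K)$, and so they fix $v_0$.

For a two-bridge link, the slopes $s_0$ and $s_1$ of the two tangles are degenerate, because $L_{s_j}^2$ bounds a disc. Let $t_0,\dots,t_n$ be the Farey triangles crossed by the geodesic from $s_0$ to $s_1$. The *Sakuma–Weeks triangulation* $T_0$ is obtained by layering along $t_1,\dots,t_{n-1}$ and folding up the two outer surfaces [17]. It is invariant, and it is straight [9, Appendix].

So the lift of $T_0$ is a simplicial complex on the set of cusps. Its faces are the $\Gamma$-translates of the triples of $t_1,\dots,t_{n-1}$, and its tetrahedra are the translates of the quadruples of the Farey edges between these triangles. Since its edges have distinct ends, no vertex of $t_1,\dots,t_{n-1}$ is degenerate.

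## 3. Diagrams over the dual complex

Fix an invariant angled decomposition of $M$ and lift it to $\tilde M$. Let $X$ be the barycentric subdivision of the dual 2-complex. It has a vertex for each edge, face and 3-cell, not counting those in the boundary. It has a triangle for each flag $e\subset f\subset P$.

There is an equivariant deformation retraction $\tilde M\to X$ that preserves each 3-cell. Hence $X$ is contractible. The retraction restricts, on each cusp $v$, to an immersion of a triangulated plane $Y_v$.

A periodic orientation-preserving symmetry that fixes a flag is trivial. So $\Gamma$ acts freely on the triangles of $X$, and the fixed set of an involution lies in the 1-skeleton $X^1$. By Smith theory, a finite subgroup has a non-empty connected fixed set in $X$, and also in any $Y_v$ that it preserves. Vertex stabilisers are finite, so $\rho(K)$ fixes no point.

Let $\theta$ be the exterior angle of $P$ at $e$. We give the triangle $(e,f,P)$ the angles $(\pi-\theta)/2$, $\pi/2$ and $\theta/2$ at $e$, $f$ and $P$. These are positive and add up to $\pi$, and they make each vertex link into a metric graph. The link of $e$ is a circle of length $2\pi$. The link of $f$ consists of two points joined by arcs of length $\pi$. The link of $P$ is its dual graph, with the exterior angles as lengths. The link of a vertex of $Y_v$ maps to a circle of length $2\pi$, which we denote by $C_v$.

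**Lemma 4.** *Consider a non-trivial path without backtracking in a link of $X$. If it returns to its starting point, its length is at least $2\pi$. If its ends lie on $C_v$ but it is not contained in $C_v$, its length is at least $\pi$. The last inequality is strict in the link of a 3-cell.*

*Proof.* A path of the first kind contains a simple cycle. For the second kind, we may therefore assume that the path is an embedded arc meeting $C_v$ only at its ends. Let its length be $\ell$. With the two arcs of $C_v$ it forms two cycles, so $2\ell+2\pi\ge4\pi$. If equality held at a 3-cell, all three cycles of this theta-graph would go round single vertices. The polyhedron would then have only three vertices. $\square$

The next lemma is a form of the fact that angled triangulations are strongly essential [12].

**Lemma 5.** *Each $Y_v$ is embedded, and any non-empty intersection of finitely many of them is connected.*

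*Proof.* Call an immersed connected complex *locally convex* if its links have the property given for $C_v$ in Lemma 4, with the weak inequality. This property passes to connected intersections. So it suffices to show that a locally convex $Y$ is embedded, and then that two such complexes $Y$ and $Y'$ have connected intersection.

If the first statement fails, some path in $Y$ with distinct ends maps to a loop. If the second fails, two components of $Y\cap Y'$ are joined by a path in $Y$ and a path in $Y'$ with the same ends. Choose such paths, and a van Kampen diagram for them, with fewest triangles and then fewest edges. The diagram is reduced. It is a disc, as a cut point would give a smaller example. No triangle along a boundary path lies in the corresponding complex, since the path could be pushed across it.

Hence the angle sum is at least $2\pi$ at each interior vertex. It is at least $\pi$ at all but at most two boundary vertices, and is positive at those. This contradicts the Gauss–Bonnet formula. $\square$

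So the vertices of a cell are distinct cusps, and $Y_v$ is spanned by the cells that have $v$ as a vertex. Suppose that two or more given cusps are all vertices of some cell, and let $\sigma$ be the smallest face of that cell containing them. The cells having $\sigma$ as a face span a component of the intersection of the corresponding planes $Y_v$. By Lemma 5, they span all of it. Thus $\sigma$ is the unique smallest cell containing these cusps. We call it their *carrier*.

Consider $\rho$-equivariant maps $\phi\colon\tilde S\to X$ that send each boundary line into the plane $Y_v$ of its cusp. Suppose that there are finitely many disjoint discs in the interior of $S$, called *dots*, such that:

- the dots miss the cone points;
- each lift of a dot is mapped homeomorphically onto a triangle;
- the rest of $\tilde S$ is mapped into $X^1$.

A *diagram* is a homotopy class of such maps, where the dots may move during the homotopy. Its *weight* is the number of dots. We write $S^\circ$ for $S$ with the open dots removed. Arcs in $S^\circ$ always miss the cone points, and the image of an arc means the image of a lift.

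An embedded arc in $S^\circ$ is *descending* in either of two cases:

- it joins two dots that map to the same triangle $\tau$ with opposite orientations, and its image is homotopic in $X^1$, rel ends, into $\partial\tau$;
- it joins a dot to a boundary line with cusp $v$, the dot maps into $Y_v$, and the image of the arc is homotopic in $X^1$, rel ends, into $Y_v$.

After sliding its ends, we can find a representative that is constant on a given descending arc $\alpha$. We may then *cancel* along $\alpha$. In the first case we refill a neighbourhood of $\alpha$ and its dots by a map into $X^1$. In the second case we cut such a neighbourhood away. This turns a diagram $\Phi$ into a diagram $\Phi/\alpha$ of smaller weight.

Any two diagrams are related by cancellations and their inverses. Indeed, $X$ and the $Y_v$ are contractible and fixed sets are connected, so the two maps are equivariantly homotopic. The cone points stay in $X^1$, so we may make the homotopy transverse to the centres of the triangles. The preimage of the centres is a 1-manifold in $S\times[0,1]$. Its maxima, its minima and its ends on $\partial S\times[0,1]$ give the required moves.

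The *pattern* of a generic representative is the preimage in $S^\circ$ of the midpoints of the edges of $X$. It consists of arcs and circles, with three ends on each dot. It is transversely oriented, because the two ends of an edge of $X$ come from cells of different dimensions. An arc of the pattern is *bad* if it is descending. It is a *chord* if both its ends lie on $\partial S$. An arc with both ends on $\partial S$ is *trivial* if it cuts off a disc with no dots or cone points.

The pattern divides $\partial S$ into *ideal corners* and the boundaries of the dots into *finite corners*. An ideal corner is *folded* if its two ends map to the same edge of $X$. A folded corner can be *retracted*: a homotopy near it joins these two ends of the pattern and pulls them off $\partial S$.

A pattern is *tight* if it has no folded corners, in which case it has no trivial chords. It is *clean* if it has positive weight, no bad arcs and no trivial chords. Its *regions* are the pieces of $S^\circ$ cut along its arcs, ignoring circles. Their lifts to $\tilde S$ are called *polygons*.

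**Lemma 6.** *In a clean pattern, each region is a disc with at most one cone point, and each polygon $R$ has the following properties.*

*(a) It has at most two ideal corners.*

*(b) If it has an ideal corner with cusp $v$, then only the two sides at that corner map into $Y_v$.*

*(c) If it has no folded corner, then its sides map to distinct edges.*

*(d) If it has a finite corner and two ideal corners, one of which is folded, then no side is a chord, and the region contains a descending arc.*

*Proof.* Give each finite corner the length of the corresponding edge in a link of $X$, and each ideal corner length $\pi$. A run of consecutive finite corners of a polygon spells a path in a link. Since there are no bad arcs, this path does not backtrack, and a finite corner next to an ideal corner with cusp $v$ is not in $C_v$.

We first show that the union of $\partial S$, the dots and the arcs is connected. Suppose that some component has $w$ dots and misses $\partial S$. Collapse $\partial S$ to a point. The component has $w/2+2$ complementary discs, whose corners have total length $\pi w$. The holonomy about each disc fixes a vertex of $X$, so it has order one or two. By Lemma 4, the disc contributes at least $2\pi$ or $\pi$ respectively.

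Order two can occur only for a disc containing a cone point or $\partial S$. It cannot occur four times, since one holonomy would then be conjugate to $\rho(K)^{\pm1}$. Hence
$$\pi w\ge 2\pi(w/2+2)-3\pi,$$
which is false. So the union is connected and the regions are discs. The same count shows that a pattern on a sphere, with some dots and no cone points, always has a bad arc.

The *perimeter* of a region or polygon is the total length of its corners. The *area* of a region with $m$ cone points is its perimeter plus $(m-2)\pi$. If there are $w$ dots and $b$ ideal corners, then there are $1+(w+b)/2$ regions, with total perimeter $\pi(w+b)$. So the total area is $\pi$.

Every area is non-negative. When $m\le1$, the polygon has perimeter at least $2\pi$. This is clear if it has two or more ideal corners, and follows from Lemma 4 otherwise. When $m\ge2$, the region has perimeter at least $\pi$, because it has an ideal corner or holonomy of order at most two. So its area is at least $\pi$.

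Call a region *mixed* if it has corners of both kinds and they lie at a vertex of $X$ dual to a 3-cell. A mixed region has positive area, by the strict inequality in Lemma 4. Mixed regions exist. For some arc joins a dot $(e,f,P)$ to a boundary line, with cusp $v$ say. As the arc is not bad, $v$ is not an end of $e$. So the arc maps to the edge $(f,P)$, and the region on one side of it is mixed. We deduce:

$(*)$ *A region of area at least $\pi$ is mixed and has area exactly $\pi$, and all other regions then have area zero.*

A mixed region has perimeter greater than $\pi$, so $(*)$ excludes $m\ge2$. Let $R$ cover its region $n$ times, where $n=m+1\le2$. By $(*)$, the perimeter of $R$ is at most $(2+n)\pi$, with equality only if it is mixed. So $R$ has fewer than $2+n$ ideal corners. Their number is even when $n=2$, which proves (a).

For (b), suppose that another side maps into $Y_v$. There are two routes round $R$ from the corner to this side, and each has length at least $\pi$. By (a), one of them has no ideal corner, and its length exceeds $\pi$ if $R$ is mixed. If $n=1$, the perimeter is at least $3\pi$. If $n=2$, this route, its image under the involution and the two ideal corners give at least $4\pi$. So $R$ is mixed and the inequality is strict, contrary to $(*)$.

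For (c), two sides with the same image divide the corners into two routes. We claim that each has length at least $2\pi$. This is clear if the route has two ideal corners, and follows from Lemma 4 if it has none. If it has one, with cusp $v$, join its two runs of finite corners at the repeated edge and remove backtracking. As the corner is not folded, a path remains, with ends on $C_v$ and not contained in $C_v$. So Lemma 4 again proves the claim.

Thus the perimeter is at least $4\pi$. By $(*)$, we have $n=2$, the polygon is mixed, and both routes have length exactly $2\pi$. If each route has one ideal corner, this contradicts the strict inequality in Lemma 4. If one route has both, then by symmetry it also has a finite corner, and it is too long.

For (d), let $p$ and $q$ be the paths spelt by the two routes from the folded corner to the other ideal corner, whose cusp is $u$. They start at the same point of the link. If $p=q$, then neither is empty and their first dots map to the same triangle. The arc that joins these dots past the folded corner is descending, as required.

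Suppose that $p\ne q$. If $n=1$, then $p^{-1}q$ reduces to a path with ends on $C_u$ and not contained in $C_u$. As in (b), this contradicts $(*)$. If $n=2$, both ideal corners are folded, so $p$ and $q$ have the same ends. Their total length is at least $2\pi$. By $(*)$, this is the only mixed region and all others have area zero.

Now a polygon of area zero with a finite corner has at most one ideal corner, so it has no chord as a side. Moving along $\partial S$ from our folded corner, we find that every arc meeting $\partial S$ ends on a dot. So the image of $\partial_0$ alternates between faces and 3-cells, and it turns back at every 3-cell. It therefore visits only one face. This face is fixed by $\rho(K)$, which is impossible. $\square$

Since the polygons of a clean pattern are discs, its circles can be removed by a homotopy. We call an embedded arc in $S^\circ$ *level* if its ends lie on $\partial S$ and some representative is constant on it.

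**Lemma 7.** *If a diagram has a clean tight pattern, then it has no descending arc, and every level arc is isotopic into a region.*

*Proof.* Isotope a descending or level arc, sliding its ends, to meet the pattern minimally. Then a lift never enters and leaves a polygon by the same side, and never runs from a corner to an adjacent side. Note here that the disc cut off by such a subarc is disjoint from its translates, and so contains no cone point. By Lemma 6(c), the arcs crossed spell a reduced edge path in $X^1$.

If the arc joins two dots, this path lies in $\partial\tau$, and its first edge would contradict (c). If it joins a dot to the boundary, the path lies in $Y_v$, and its last edge would contradict (b). If it is level, with cusps $u$ and $v$, the path is a path in $Y_u$ followed by a path in $Y_v$. Then its first or last edge would contradict (b). So the path is empty, and the arc lies in a region.

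For a descending arc, (b) or (c) now shows that the corners at its two ends share a side. This side is bad, a contradiction. $\square$

## 4. Removing the peaks

A *band* is a subsurface of $S^\circ$ whose lifts are rectangles meeting $\partial\tilde S$ in two opposite sides. It may contain one cone point. We foliate the rectangles by arcs joining these two sides. Two diagrams differ by a *level move* if they have representatives that agree outside a band and are constant on each leaf. Such a move does not alter the dots or their images. If the leaves are trivial arcs, it does not alter the diagram.

Two representatives that are constant on an arc are homotopic through such representatives, by the geodesic homotopy in the universal cover of $X^1$. So a level move can be carried out on any representative that is constant on each frontier arc of the band.

**Theorem 8.** *Any sequence of cancellations, inverse cancellations and level moves can be replaced by one with the same ends, in which all the cancellations come before all the inverse cancellations. If the original sequence takes place in a $\Gamma$-invariant subcomplex $Z$ of $X$, then so does the new one.*

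*Proof.* We argue in $X$. The argument is unchanged if $X$ and $Y_v$ are replaced by $Z$ and $Z\cap Y_v$, since Lemmas 6 and 7 still apply.

Fix $w>0$. Call two diagrams *equivalent* if they are joined by moves through diagrams of weight less than $w$. Let $\Phi$ have weight $w$.

*Claim 1. If $\alpha$ and $\beta$ are disjoint descending arcs, then $\Phi/\alpha$ and $\Phi/\beta$ are equivalent.*

If the arcs have no dot in common, the cancellations commute. Suppose that they have exactly one, with image $\tau$. We may assume that a neighbourhood $N$ of the arcs and their dots maps into $\tau$. There are three possibilities for the other two ends.

- Both are on dots. Each result has a single dot in $N$ and maps the rest of $N$ to the circle $\partial\tau$. So the results are equal.
- One is on a dot and the other, that of $\beta$ say, is on $\partial S$. Then $\alpha$ extends to a descending arc of $\Phi/\beta$, and cancelling along it gives $\Phi/\alpha$.
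- Both are on $\partial S$. Then $N$ is a band, and $\tau$ lies in the planes of both its cusps. We may make the map constant on the two frontier arcs of $N$. Each result maps $N$ into $\partial\tau$ and can be made constant on the leaves. So the results differ by a level move.

Suppose that both arcs join the dots $x$ and $y$. The loop that they form has holonomy preserving $\tau$, and so this holonomy is trivial. As $\rho$ kills none of $A_s$, $L_s$ and $K$, the disc $E$ between the arcs contains no cone point. If it contains no dots, the arcs are isotopic.

Otherwise, take a smaller disc $E'$ containing these dots. Arrange that $E-E'$ maps into $\partial\tau$, and that $\partial E'$ maps by a covering or a constant. Cap off $E'$ by a disc that maps into $\tau$ with coherently oriented dots. Every arc that enters the cap ends on one of these dots, and no arc joins two of them.

The resulting sphere has a bad arc. Either it lies in $E'$, or it runs to $\partial E'$ from a dot with image $\tau$. In the latter case we extend it across $E-E'$ to whichever of $x$ and $y$ has the opposite orientation. We obtain a descending arc, disjoint from $\alpha$ and $\beta$, that shares at most one dot with them. The earlier cases now prove the claim.

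*Claim 2. All the diagrams $\Phi/\alpha$ are equivalent.*

Call two descending arcs *linked* if they are joined by a sequence of descending arcs, each disjoint from the next. We must show that any two are linked. By Lemma 7, every tight pattern for $\Phi$ has a bad arc.

We first link $\alpha$ to a bad arc of some tight pattern. Start with a pattern disjoint from $\alpha$, and retract folded corners one at a time. Outermost trivial chords can be removed in this way without meeting $\alpha$, so we always do this first. The only difficulty arises when $\alpha$ ends in the corner to be retracted. Then Lemma 6(b) shows that the pattern is not clean, so it has a bad arc. One of the two parallel copies of this arc avoids the corner, and we replace $\alpha$ by that copy. We end with a tight pattern, whose bad arcs are disjoint from the final $\alpha$.

Now let $\alpha$ be a bad arc of one tight pattern, and let $\phi$ be a representative with another. Lift both maps, on the universal cover of $S^\circ$, to the tree that covers $X^1$. By tightness, each boundary line maps along the axis of its stabiliser, and these axes are the same for both maps. The two axes at the ends of $\alpha$ meet. So, after sliding its ends, we may assume that $\phi(\alpha)$ is a null-homotopic loop.

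If $\alpha$ meets the pattern of $\phi$, two consecutive crossings map to the same edge. A homotopy near the subarc between them performs a saddle move on the pattern and removes both crossings. The pattern stays tight. The reverse saddle move is attached on only one side of the transversely oriented pattern. So a bad arc of the new pattern has a parallel copy disjoint from the old one, and the bad arcs of the two patterns are linked. Eventually the pattern is disjoint from $\alpha$, which proves the claim.

We write $[\Phi]$ for this equivalence class. We call $\Phi$ *rigid* if it has no descending arc.

*Claim 3. If non-rigid diagrams $\Phi$ and $\Phi'$ of weight $w$ are joined by level moves, then $[\Phi]=[\Phi']$.*

This is clear for a single move whose band misses a descending arc, since the move then commutes with the cancellation. We reduce the claim to that case.

Take a clean pattern and erase its chords. By Lemma 6(a), a polygon with a chord as a side has no ideal corners other than the two at the ends of the chord. So the polygons merge into larger ones, each with at most two ideal corners. We call those with two, and their images in $S$, *slots*.

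The chords in a slot are parallel, and they spell an edge path, its *chain*. By retracting corners between adjacent chords we make each chain reduced. This does not alter the arcs that end on dots. Lemma 6(d) then gives:

$(**)$ *If a slot has a folded corner, then its chain is empty and it contains a descending arc.*

Consider a single move between distinct diagrams, whose band meets every descending arc. Then neither pattern has a bad arc. Retract all folded corners disjoint from the band, in both patterns at once. The leaves of the band are non-trivial, so the patterns are now clean. The band lies in a slot, which contains every remaining folded corner.

Reduce the chain of this slot in both patterns. The two chains are not both empty, since the diagrams differ. By $(**)$, one pattern is tight, and its diagram is rigid by Lemma 7. This proves the claim for a single move.

It remains to consider a sequence $\Phi,\Phi_1,\dots,\Phi_k,\Phi'$ in which each $\Phi_i$ is rigid. A tight pattern for $\Phi_1$ is clean. By Lemma 7, a level move on $\Phi_1$ changes only the chain of one slot. The new pattern is clean and has the same slots. If the new diagram is rigid then, once the chain is reduced, the pattern is tight by $(**)$. By induction, $\Phi$ and $\Phi'$ are both obtained from $\Phi_1$ by level moves in these disjoint slots.

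Neither of their patterns is tight. So $(**)$ provides a descending arc for $\Phi$ in a slot $\sigma$ with empty chain, and one for $\Phi'$ in a slot $\sigma'$ with empty chain. Pass from $\Phi$ to $\Phi'$ one slot at a time, leaving $\sigma$ until last. Every move but the last misses the arc in $\sigma$. If the last move is needed, then $\sigma\ne\sigma'$, and it misses the arc in $\sigma'$. This proves the claim.

A *peak* of height $w$ is an inverse cancellation up to weight $w$, followed by level moves (possibly none), followed by a cancellation. By Claim 3, it can be replaced by a sequence with weights less than $w$. Doing this repeatedly to a highest peak removes all peaks. $\square$

## 5. Conclusion of the proof

Let $\mathcal T$ be the universal covering tree of $X^1$. A diagram of weight zero lifts to a map $\tilde S\to\mathcal T$. This gives an action of $G$ on $\mathcal T$, without inversions, that covers $\rho$. The image of $\partial_0$ lies in a component $Y$ of the preimage of $Y_{v_0}\cap X^1$. The element $K$ preserves the subtree $Y$ and fixes no point.

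Let $d(s)$ be the distance from $Y$ to the fixed set of $A_s$. Call $s$ *short* if $d(s)=0$, or equivalently if $Y$ meets $A_sY$.

**Lemma 9.** *The short slopes span a non-empty connected subgraph of the Farey graph. If $s$ is short and not degenerate, then its short neighbours are consecutive, and there are at least two of them.*

*Proof.* Note that $L_sY=A_sY$. Suppose first that $d(s)>0$, and let $y$ be the point of $Y$ nearest the fixed set of $A_s$. Consider the path from $K^{-1}y$ to $y$, and then on to $A_sy=L_sK^{-1}y$. Since $K^{-1}y\ne y$, its translates under $L_s$ form a geodesic line. So $L_s$ is hyperbolic, with translation length $\ell$ say, and $Y$ meets its axis in a segment $J$ of length $\ell-2d(s)$.

If $s$ is short and not degenerate, then $L_s$ is again hyperbolic. As $Y$ meets $L_sY$, it meets the axis in an interval $J$ of length at least $\ell$.

In both cases $B_n$ reflects the axis in a point $p_n$, and these points are spaced $\ell/2$ apart. The value of $d$ at the slope of $B_n$ is the distance from $p_n$ to $J$. This proves the second statement.

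When $d(s)>0$, the neighbours with $d\le d(s)$ are given by the $p_n$ in a closed interval of length $\ell$, concentric with $J$. So there are two or three of them, they are consecutive, and at least one has $d<d(s)$. If there are three, the middle one is short. It follows that the minimum of $d$ is zero.

Finally, take a path between two short slopes, and suppose that $d$ has a positive maximum along it, at $s$. The slopes on either side of $s$ are equal, or adjacent, or have a common short neighbour. So $s$ can be bypassed. Repeating this gives a path of short slopes. $\square$

**Proposition 10.** *Suppose that each of two slopes is short for some diagram of weight zero. Let $\{r,s\}$ be a Farey edge that separates them, with $r$ and $s$ not degenerate. Then its quadruples have carriers.*

*Proof.* Suppose not. Then, for any diagram of weight zero, the slopes $r$, $s$ and their two common neighbours are not all short. Otherwise the four translates of $Y$ at the vertices of a quadrilateral would meet pairwise. They would then share a vertex, and the four cusps would lie in a common cell.

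It follows from Lemma 9 that the short slopes other than $r$ and $s$ all lie on one side of the edge. Indeed, a path of short slopes from one side to the other must pass through $r$, or $s$, or both. As short neighbours are consecutive, all four slopes would then be short. Lemma 9 also shows that some short slope differs from $r$ and $s$. So each diagram of weight zero selects a side.

By Theorem 8, the two given diagrams are joined by level moves. Consider a non-trivial move, and let $q$ be the slope of its band. Then $q$ is short for both diagrams. The two maps agree on the part of $S$ that contains the two cone points not cut off by the band. So we may choose their lifts to give the same $Y$ and the same action of each $B_n$. Hence $q$ has the same short neighbours for both diagrams.

If $q$ is not $r$ or $s$, it shows that the diagrams select the same side. Otherwise, one of its short neighbours does. So the side never changes, contrary to hypothesis. $\square$

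We use chains with coefficients in $\mathbb Z/2$. Restoring the ideal vertices to the lifted decomposition gives a contractible complex whose vertices are the cusps. Its chain groups in positive degree compute $H_*(M,\partial M)$. They form a free resolution, over $\pi_1(M)$, of the module of reduced 0-chains.

Take any $\pi_1(M)$-invariant simplicial complex on the cusps whose simplices have carriers. By induction on dimension there is an equivariant chain map $c$ that fixes the cusps and sends each simplex to a chain in its carrier. If the simplicial complex is contractible, then $c$ is a map between free resolutions of the same module. It is then an equivariant chain homotopy equivalence.

**Lemma 11.** *Let $\Delta$ be a tetrahedron of such a complex with $c(\Delta)\neq0$. Suppose that each of its faces is a translate of a triple of a Farey triangle with the following property: two of its edges have quadruples with carriers, and their common slope is not degenerate. Then $c(\Delta)$ is a tetrahedron with the same vertices as $\Delta$.*

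*Proof.* Suppose that the carrier of such a triple is a 3-cell. This cell is also the carrier of two quadruples containing the triple. In the notation of §2, it is preserved by $\rho(g_a)$ and $\rho(g_b)$. But their product has infinite order, which is impossible.

So $c$ sends each face of $\Delta$ to zero or to a single face. The chain $c(\Delta)$ is a single 3-cell, the carrier of $\Delta$. Its boundary is $c(\partial\Delta)$, so it has at most four faces. $\square$

*Proof of Theorem 2.* We first show that a degenerate slope $s$ is short for some diagram of weight zero. Write $K=ABC$, with $A=A_s$ and $BC=L_s$. Choose a component $Y$ of the preimage of $Y_{v_0}\cap X^1$ in $\mathcal T$. The involutions $\rho(A)$ and $\rho(L_s)$ preserve $Y_{v_0}$, and each fixes a vertex of it. Lift each to an involution of $\mathcal T$ that fixes a vertex of $Y$. Both lifts preserve $Y$.

The fixed set of $\rho(L_s)$ in $X$ is connected, and it contains a vertex fixed by the finite group $\langle\rho(B),\rho(C)\rangle$. So the lift of $\rho(L_s)$ fixes some lift of this vertex. Lift $\rho(B)$ and $\rho(C)$ so as to fix it too. Their product is then the chosen lift of $\rho(L_s)$. We obtain an action of $G$ on $\mathcal T$ in which $A$ and $K$ preserve $Y$. An equivariant map $\tilde S\to\mathcal T$ that sends $\partial_0$ into $Y$ gives the required diagram.

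Apply Proposition 10 to $s_0$ and $s_1$. The quadruples of all the Farey edges between $t_0$ and $t_n$ have carriers. So $c$ is defined on the lift of $T_0$, and it preserves the fundamental class. Hence every 3-cell is $c(\Delta)$ for some tetrahedron $\Delta$ of this lift. By Lemma 11, it has the same vertices as $\Delta$.

In both lifted triangulations, each face lies in exactly two tetrahedra. So the tetrahedra of $T_0$ that occur are closed under adjacency, and all of them occur. The two lifts are therefore the same simplicial complex on the cusps. The resulting $\Gamma$-equivariant homeomorphism of $\tilde M$ descends to the one required. $\square$

*Proof of Theorem 3.* Let $P$ be a 3-cell of $F\times\mathbb R$, lying in $F\times[-a,a]$. By local finiteness, there is $h>a$ such that all 3-cells meeting $F\times(-\infty,-h]$ lie below height $-a$. Let $Z$ be the part of $X$ in the lifts of these cells.

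Retract two fibres below height $-h$ into $X$. This gives two diagrams that are homotopic in $Z$. If the fibres are far enough apart, no triangle is the image of a dot from both. Cancellations and level moves create no dots. So, by Theorem 8, there is a diagram of weight zero in $Z$.

By Lemma 9, this diagram has a Farey triangle $t_-$ of short slopes. The three translates of $Y$ for one of its triples, and the image of $\tilde S$ in $\mathcal T$, meet pairwise. So they have a common point, and the triples of $t_-$ have carriers below height $-a$. In the same way we find $t_+$, with carriers above height $a$. By Proposition 10, $c$ is defined on the layered triangulation of the path from $t_-$ to $t_+$.

The triangulations of $\tilde F$ given by $t_\pm$, with their ideal vertices, are contractible. So $c$ sends the corresponding triangulations of $F$ to two cycles representing the generator of $H_2(M,\partial M)$, one below $P$ and one above it. The sum of the chains $c(\Delta)$ has these cycles as its boundary. A generic vertical line through $P$ meets each cycle an odd number of times, so this sum contains $P$.

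Thus $P=c(\Delta)$ for some $\Delta$. No face of $\Delta$ belongs to $t_\pm$, as those carriers are disjoint from $P$. By Lemma 11, $P$ is a tetrahedron whose lifts are spanned by quadruples of a Farey edge.

Let $\Lambda$ be the union of the edges of the Farey tree that occur in this way. Since $G$ is transitive on the quadrilaterals of a Farey edge, all of their quadruples span 3-cells. Each face lies in exactly two 3-cells, so each vertex of $\Lambda$ has valence two. As $M$ is connected, $\Lambda$ is a line. Its ends are irrational, because every edge of the decomposition has finite valence. $\square$

*Proof of Theorem 1.* A straight decomposition is determined by the vertex sets of its lifted cells. So the first statement follows from the proof of Theorem 2.

For the second, Theorem 3 shows that the decomposition is layered along a line. Suppose that an end $\lambda$ of this line is not one of the two given slopes. In a hyperbolic structure on the punctured torus, the arcs whose slopes tend to $\lambda$ along the line have lifts that accumulate on a leaf of the lamination of slope $\lambda$. This leaf crosses both of the given laminations.

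The group has no accidental parabolics. Hence there is a continuous equivariant map from the circle at infinity onto its limit set [14]. This map identifies two points only if they are the ends of a leaf, or vertices of a complementary region, of an ending lamination [15]. So the ends of our leaf have distinct images, and infinitely many edges of the lifted decomposition accumulate on the geodesic joining them.

This geodesic lies in the convex hull of the limit set. If it met the boundary of the hull, it would lie in a support plane, and the leaf could not cross that bending lamination. So it lies in the interior, contrary to local finiteness. The ends of the line are therefore the two given slopes. $\square$
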